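\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\hgt}{hgt}
\DeclareMathOperator{\Gr}{Gr}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\cA}{\mathcal A}
\newcommand{\hG}{\widehat G}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fp}{\mathfrak p}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
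\end{center}

\begin{center}
{\Large\bf On the Classification of Off-Shell Supermultiplets\\[1mm]
in Every Dimension by Hanging Gardens and Adinkras}\\[5mm]
{\bf ABSTRACT}\\[2mm]
\parbox{5.7in}{\parindent=2pc\noindent
We classify the linear, Lorentz-covariant, off-shell representations of Poincar\'e supersymmetry with finitely many component fields, in every dimension $d\geq3$, for any number $N$ of supercharges, and with gauge symmetry allowed. They form a category equivalent to that of finite-dimensional Clifford modules carrying an action of the rotation group and one compatible filtration. This proves, in a precise form, a conjecture made by Doran, Faux, Gates, H\"ubsch, Iga and Landweber after they settled $d=1,2$. The filtration is by light-cone twist rather than by engineering dimension.

It follows that for $d\geq4$ an off-shell multiplet is the same thing as a worldline multiplet with $N/2$ supercharges and superspin operators, whose Hamiltonian is the d'Alembertian. We also obtain a necessary and sufficient condition for dimensional enhancement, and a superfield realization of every multiplet.

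The irreducible multiplets of a given superspin either include a continuous family or are the height assignments on an explicit finite graph. We list all of them in four dimensions with full $R$-symmetry. In eleven dimensions there are exactly four multiplets of the minimal size, $32768+32768$.}
\end{center}

\section{Introduction}

The particle representations of supersymmetry have long been classified: once a momentum is fixed, the supercharges generate a Clifford algebra~\cite{Str}. Representations on fields are much less well understood. Such a representation is \emph{off-shell} if its transformations are local and close without any equation of motion. These are the representations that superspace methods require, yet above two dimensions they have largely been found one at a time. The classification of the irreducible ones in eleven dimensions was singled out as an open problem by Gates~\cite{G11}.

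Gates, Linch and Phillips~\cite{GLP} proposed to approach the subject through the worldline, and Faux and Gates~\cite{FG} introduced graphs called Adinkras to describe worldline multiplets. Doran, Faux, Gates, H\"ubsch, Iga and Landweber~\cite{D1} showed that an engineerable Adinkra is specified by a graph and the heights at which its vertices hang, a picture they called a \emph{hanging garden}. They also showed that all the Adinkras on one graph are related by raising vertices. Their motivation was the proposition that the representation theory in every dimension is encoded in that of the worldline.

In a sequel~\cite{D2}, the same authors proved that off-shell multiplets in $d=1$ and $d=2$ are filtered and bifiltered Clifford modules. Their method stops there, because only in two dimensions does Minkowski space split into Lorentz-invariant lines. They conjectured that, in every dimension, off-shell representations correspond precisely to filtered or bifiltered Clifford modules with a compatible Lorentz action. The nature of the compatibility was left open.

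Several partial answers are known. Superprojectors~\cite{SG,RS} decompose a superfield by superspin, but they divide by the d'Alembertian and so discard the information contained in locality. Faux, Iga and Landweber~\cite{FIL} test whether a worldline multiplet is a dimensional reduction by building provisional first-order transformations and checking that they close. Extension to the worldsheet is treated in Refs.~\cite{GH,IZ}. The pure spinor formalism gives a derived equivalence between multiplets and modules over a Chevalley--Eilenberg algebra~\cite{EHS,ENSW}. These modules are in general infinite-dimensional and, as Ref.~\cite{HS} points out, do not show in advance whether the multiplet is off-shell.

In this paper we prove the conjecture of Ref.~\cite{D2} in all dimensions $d\geq3$, and use it to classify multiplets. The idea is to restrict a multiplet to a line in momentum space that crosses the light cone transversally, instead of to the time axis. This restriction loses no information. It turns $N$ supercharges into a worldline supersymmetry with $N/2$ supercharges, and it replaces engineering dimension by twist. The vertices of the resulting hanging garden are entire massless multiplets, and raising a vertex amounts to passing to the field equations that put that multiplet on shell.

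The description of equivariant vector bundles by filtrations goes back to Klyachko~\cite{Kly}, and was extended to spherical varieties by Kato, Asok and Parson~\cite{Kato,Asok,AP}. With no supercharges, our main theorem belongs to that circle of results, and we claim no novelty for that case. We give a direct proof, which extends the vertex raising of Refs.~\cite{D1,DHIL} by means of the standard elementary modification of a bundle along a divisor. Our subject is linear representations without central charges; we make no claim about invariant Lagrangians.

The sections are arranged in the following way. Section~\ref{sRev} defines off-shell multiplets, and Section~\ref{sLC} attaches a hanging garden to each. Section~\ref{sRaise} introduces vertex raising, which is used in Section~\ref{sHG} to prove the main result, Theorem~\ref{tMain}. Section~\ref{sSF} recovers superfields and local operators, and gives the criterion for dimensional enhancement in Theorem~\ref{tEnh}. Section~\ref{sWL} contains the equivalence with worldline multiplets, Theorem~\ref{tWL}, and the classification of irreducible multiplets, Theorem~\ref{tIrr}. Section~\ref{sFam} works out the lists in four dimensions, for minimal multiplets, and in eleven dimensions. Section~\ref{sC} concludes.

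\section{Review of Off-Shell Supermultiplets}\label{sRev}

Let $V$ be complexified momentum space, of dimension $d\geq3$, with the Minkowski form $q$. Then $A=\C[V]$ is the ring of differential operators with constant coefficients, and $q\in A$ is the d'Alembertian. Put $G=\Spin(V)$.

The real supercharges span a sum of spin representations. Let $S$ be its complexification and $N=\dim S$. The supersymmetry algebra is
\begin{equation}
 QQ'+Q'Q=2\,\Gamma(Q,Q'),\qquad Q,Q'\in S,
\end{equation}
where $\Gamma$ is a $G$-invariant symmetric pairing with values in the linear functions on $V$. Its value $\Gamma_p$ at a future time-like momentum $p$ is positive definite on real supercharges; we absorb the customary factor of $i$. Let $U$ be the algebra generated by $S$ over $A$ with these relations. It is a free $A$-module of rank $2^N$, graded by engineering dimension, with $1$ for momenta and $\frac12$ for supercharges.

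Let $R$ be the complexification of any compact connected group of $R$-symmetries, possibly trivial. It will be useful to allow $S=0$ as well.

Now consider finitely many unconstrained component fields, possibly with a linear gauge symmetry, on which supersymmetry closes up to gauge transformations. The local operators linear in the fields form a free $A$-module. The gauge variation maps this module to the free $A$-module of operators linear in the gauge parameters. The kernel $M$ consists of the gauge-invariant operators, and supersymmetry closes on it exactly. As the kernel of a map of free modules, $M$ is \emph{reflexive}: it equals its double dual $M^{\vee\vee}$, where $M^\vee=\Hom_A(M,A)$.

\begin{definition}\label{dMult}
An \emph{off-shell multiplet} is a finitely generated $U$-module $M$, with a compatible rational action of $G\times R$ and a compatible grading $M=\bigoplus M_\Delta$ by $\Delta\in\frac12\Z$, such that
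\begin{enumerate}
\item $M$ is reflexive over $A$, and
\item the element $-1\in G$ acts on $M_\Delta$ as $(-1)^{2\Delta}$.
\end{enumerate}
Morphisms preserve all of this structure. The \emph{rank} of $M$ over $A$ is its number of off-shell degrees of freedom. We call $M$ \emph{gauge-free} if it is free over $A$, and \emph{irreducible} if it is nonzero and has no nonzero submultiplet of smaller rank.
\end{definition}

\begin{remark}
The second condition only fixes the origin of the scale of dimensions. A gauge-free multiplet has the form $A\otimes X$, where $X$ is a finite-dimensional graded representation of $G\times R$, the component fields. In general, two systems of fields are identified when they have the same gauge-invariant local operators. Proposition~\ref{pSF} shows that every $M$ in Definition~\ref{dMult} comes from an actual system of unconstrained fields.
\end{remark}

We use the following standard facts~\cite[\S1]{Har}. A reflexive $A$-module is locally free outside a set of codimension at least two, and it equals its module of sections over $V\setminus0$. The sections of a vector bundle on $V\setminus0$ form a finitely generated reflexive module, which recovers the bundle. A reflexive module of rank one is free. We write $M(p)$ for the fibre of $M$ at $p\in V$, and $m(p)$ for the value of $m\in M$ there.

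\section{A Light-Cone Description of Supermultiplets}\label{sLC}

Fix real future-pointing null vectors $n,\bar n$ with $q(n+t\bar n)=t$, and let $V_\perp$ be their orthogonal complement. Write $p=p^+n+p_\perp+p^-\bar n$, and put $p_0=n+\bar n$. Let $K=\Spin(d-1)$ be the stabilizer of $p_0$ in $G$, and let $L\subset K$ be the subgroup fixing both $n$ and $\bar n$. The Lie algebras of $K,L,R$ are $\fk,\fl,\fr$.

Let $b$ be the boost generator with $bn=n$, $b\bar n=-\bar n$ and $bV_\perp=0$. For $x\in V_\perp$, let $E_x^\pm$ be the null rotations with
\begin{equation}
 [b,E^\pm_x]=\pm E^\pm_x,\qquad E_x^+\bar n=x,\qquad E^-_xn=-x .
\end{equation}
Then $\fk$ is spanned by $\fl$ and the rotations $J_x=E_x^++E_x^-$.

\begin{definition}
The \emph{height} on a multiplet is the operator $\hgt=\Delta+b$.
\end{definition}

This is the collinear twist of light-cone field theory. Its eigenvalues are integers, by the second condition of Definition~\ref{dMult}, since $\exp(2\pi ib)=-1$ in $G$. The coordinates $p^+,p_\perp,p^-$ have heights $0,1,2$, and $E^\pm_x$ changes the height by $\pm1$. The supercharges split as $S=S_0\oplus S_1$ into heights $0$ and $1$, with $N/2$ of each. The pairing $\Gamma(S_0,S_1)$ has height one, so it vanishes at $p_0$. Each $J_x$ exchanges $S_0$ and $S_1$, and does so invertibly if $x$ is not null.

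The operators $\theta(u)=u^{\hgt}$, for $u\in\C^\times$, extend $G\times R$ to a group $\hG=(G\times R)\rtimes\C^\times$. Giving a grading as in Definition~\ref{dMult} is the same as giving such an extension of the action. On $V$ we have
\begin{equation}
 \theta(u)(p^+,p_\perp,p^-)=(p^+,u^{-1}p_\perp,u^{-2}p^-).
\end{equation}
By Witt's theorem, $\hG$ has three orbits on $V$: the open set $O=\{q\neq0\}$, the punctured light cone $C$, and the origin. With $\sigma=\theta(-1)$, the stabilizers of $p_0\in O$ and $n\in C$ are
\begin{equation}\label{eStab}
 \hG_{p_0}=(K\times R)\rtimes\{1,\sigma\},\qquad
 \hG_n=\bigl((L\ltimes\{\exp E_x^+\})\times R\bigr)\rtimes\C^\times .
\end{equation}
The locus where a multiplet is not locally free is closed, invariant and of codimension at least two. So \emph{every multiplet is a vector bundle on $V\setminus0$}.

\begin{definition}
Let $\Cl(S)$ be the Clifford algebra of $\Gamma_{p_0}$. A \emph{massive multiplet} is a finite-dimensional rational representation $W$ of $\hG_{p_0}$ with an equivariant action of $\Cl(S)$. We write $W=W^0\oplus W^1$, where $\sigma=(-1)^i$ on $W^i$.
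\end{definition}

\begin{definition}\label{dGarden}
A \emph{hanging garden} is a massive multiplet $W$ with subspaces $F_h\subset W^{h\bmod2}$, for $h\in\Z$, such that
\begin{enumerate}
\item $F_h\subset F_{h+2}$, with $F_h=0$ for $h\ll0$ and $F_h=W^{h\bmod 2}$ for $h\gg0$;
\item each $F_h$ is stable under $S_0$ and $L\times R$;
\item $S_1F_h\subset F_{h+1}$, and $J_xF_h\subset F_{h+1}$ for all $x\in V_\perp$.
\end{enumerate}
Morphisms are maps of massive multiplets that respect the filtrations.
\end{definition}

Let $\ell$ be the line $\{n+t\bar n\}$. The restriction $M_\ell=M/(p^+-1,p_\perp)M$ of a multiplet to $\ell$ is graded by height. It is a module over $\C[H]$, where $H=p^-$ is the restriction of $q$ and has height two.

\begin{proposition}\label{pGarden}
Let $M$ be a multiplet. Then $W=M(p_0)$, with
\begin{equation}
 F_h=\{\,m(p_0): m\in M \text{ has height }h\,\},
\end{equation}
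is a hanging garden. Moreover
\begin{equation}\label{eRees}
 M_\ell\cong\bigoplus_hF_h,\qquad M(n)\cong\bigoplus_hF_h/F_{h-2},
\end{equation}
where $H$ acts by the inclusions $F_h\subset F_{h+2}$. On $M(n)$, the null rotation $E_x^+$ acts by the maps $F_h/F_{h-2}\to F_{h+1}/F_{h-1}$ induced by $J_x$.
\end{proposition}

\begin{proof}
The line avoids the origin, so $M_\ell$ is a finitely generated graded free $\C[H]$-module. Setting $H=1$ is therefore injective on each graded piece. This gives~\eqref{eRees} and the first condition of Definition~\ref{dGarden}. The conditions involving $S_0$, $S_1$ and $L\times R$ follow from the heights of these operators.

If $m$ has height $h$, then $m'=p^+E^+_xm+p^-E^-_xm$ has height $h+1$. Since $J_x$ fixes $p_0$ and $E_x^+$ fixes $n$, we have
\[
 m'(p_0)=J_x\cdot m(p_0),\qquad m'(n)=E^+_x\cdot m(n).
\]
These two equations prove the remaining claims.
\end{proof}

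We call $W$ the \emph{massive content} of $M$. The next lemma says that the single line $\ell$, moved around by $G$, detects all poles.

\begin{lemma}\label{lPole}
An element $m\in M[q^{-1}]$ lies in $M$ if and only if, for every $g\in G$, the restriction of $gm$ to $\ell$ lies in $M_\ell$.
\end{lemma}

\begin{proof}
Necessity is clear. Suppose $m\notin M$, and write $m=q^{-k}m'$ with $k>0$ and $m'\in M\setminus qM$. If $m'$ vanished at every point of $C$, then $m'/q$ would be a regular section over $V\setminus0$, and so would lie in $M$. Since $G$ is transitive on $C$, some $g\in G$ therefore has $(gm')(n)\neq0$. The restriction of $gm$ to $\ell$ then has a pole of order $k$ at $H=0$.
\end{proof}

\section{`Vertex Raising' Along the Light Cone}\label{sRaise}

A \emph{massless multiplet} is a finite-dimensional space with compatible actions of $\Cl(S_0)$ and $L\times R$, irreducible under the two together. These are the familiar on-shell multiplets of states at the momentum $n$. Each $F_h$ is a direct sum of massless multiplets, and we think of these as the vertices of the garden.

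\begin{definition}
A \emph{source} of a garden at height $h$ is a massless multiplet $F_h/F'_h$, where $F'_h$ is a submodule containing $F_{h-2}$, $S_1F_{h-1}$ and all $J_xF_{h-1}$. Replacing $F_h$ by $F_h'$, and keeping every other $F_k$, gives a new garden $F'$. This operation is a \emph{vertex raising}.
\end{definition}

\begin{proposition}\label{pRaise}
Let $F$ be the garden of a multiplet $M$, and let $F'$ be obtained from it by a vertex raising. Then $F'$ is the garden of a multiplet $M'$ with $qM\subset M'\subset M$.
\end{proposition}

\begin{proof}
By~\eqref{eRees} there is a projection $M(n)\to F_h/F_h'$. Let $T$ be its kernel. It is graded and stable under $L\times R$ and $S_0$. By the definition of a source and Proposition~\ref{pGarden}, it is also stable under $S_1$ and every $E_x^+$. By~\eqref{eStab}, $T$ is stable under $\hG_n$. It therefore spreads out to an equivariant subbundle $\mathcal T$ of $M|_C$, which is stable under $S$. Put
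\begin{equation}
 M'=\{\,m\in M: m(p)\in\mathcal T_p\text{ for all }p\in C\,\}.
\end{equation}
This is a $\hG$-stable $U$-submodule containing $qM$.

Near any point of $C$, choose a frame $e_1,\dots,e_r$ of $M$ such that $e_1,\dots,e_k$ span $\mathcal T$ along $C$. The local sections that take values in $\mathcal T$ along $C$ then have the frame
\[
 e_1,\dots,e_k,\ qe_{k+1},\dots,qe_r .
\]
So $M'$ is the module of sections of a vector bundle on $V\setminus0$, and is reflexive. Restricting this frame to $\ell$ shows that $M'_\ell$ is the preimage of $T$ under $M_\ell\to M(n)$. By~\eqref{eRees}, that preimage is $\bigoplus_kF'_k$.
\end{proof}

\begin{remark}
The elements of $M'$ form a covariant, supersymmetric system of field equations. Away from $p=0$, the quotient $M/M'$ is the bundle on the light cone with fibre $F_h/F_h'$. So these equations reduce $M$ to exactly that massless multiplet. On the worldline, the corresponding quotient is the constant mode that is lost when a vertex is raised~\cite{D1}.
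\end{remark}

\begin{proposition}\label{pChain}
Let $F$ and $F'$ be gardens on the same massive multiplet, with $F'_h\subset F_h$ for all $h$. Then a finite sequence of vertex raisings takes $F$ to $F'$.
\end{proposition}

\begin{proof}
We use induction on the finite number $\sum_h\dim(F_h/F'_h)$. Let $h$ be the smallest height with $F'_h\neq F_h$. Choose a maximal proper submodule $F''_h\subset F_h$ that contains $F'_h$. The two filtrations agree below $h$, so $F'_h$ contains $F_{h-2}$, $S_1F_{h-1}$ and all $J_xF_{h-1}$. Hence $F_h/F''_h$ is a source. Raising it gives a smaller garden that still contains $F'$.
\end{proof}

\section{The `Hanging Gardens' Theorem in $d$ Dimensions}\label{sHG}

\begin{theorem}\label{tMain}
For every $d\geq3$, every $N$ and every $R$, the construction of Proposition~\ref{pGarden} is an equivalence from the category of off-shell multiplets to the category of hanging gardens. It also gives an equivalence between real multiplets and real gardens.
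\end{theorem}

\begin{proof}
The set $O$ is the homogeneous space $\hG/\hG_{p_0}$. Taking the fibre at $p_0$ is thus an equivalence between equivariant vector bundles on $O$ and representations of $\hG_{p_0}$. An action of $S$ on such a bundle is an equivariant bundle map, so it can be defined, and its relations checked, on that fibre. Hence equivariant bundles on $O$ with an action of $U$ are equivalent to massive multiplets.

We first consider morphisms. Let $M,M'$ be multiplets and let $\varphi$ be a morphism between their gardens. By the preceding paragraph, $\varphi$ extends uniquely to an equivariant $U$-linear map $\tilde\varphi:M[q^{-1}]\to M'[q^{-1}]$. Since $\varphi$ respects the filtrations, \eqref{eRees} shows that the restriction of $\tilde\varphi$ to $\ell$ takes $M_\ell$ into $M'_\ell$. For $m\in M$ and $g\in G$, the element $g\tilde\varphi(m)=\tilde\varphi(gm)$ therefore restricts into $M'_\ell$. Lemma~\ref{lPole} gives $\tilde\varphi(m)\in M'$. So $\varphi$ comes from exactly one morphism $M\to M'$.

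It remains to realize a given garden $(W,F)$. Let $M^\circ$ be the module of sections of the bundle on the affine variety $O$ that corresponds to $W$. It is finitely generated and projective over $A[q^{-1}]$, and $\hG$ acts on it rationally. Choose a finite-dimensional $\hG$-stable subspace $X$ that generates it, and put
\[
 M^0=(U\cdot X)^{\vee\vee}\subset M^\circ .
\]
The supercharges are $A$-linear, so they act on this double dual. Thus $M^0$ is a multiplet with massive content $W$. Call its garden $F^0$.

The multiplet $q^{-k}M^0$ has the garden $h\mapsto F^0_{h+2k}$, which contains $F$ when $k$ is large. By Proposition~\ref{pChain}, $F$ is obtained from this garden by finitely many vertex raisings. By Proposition~\ref{pRaise}, each step is the garden of a multiplet. In particular $F$ is.

Finally, $n$, $\bar n$ and $b$ are real, so the equivalence commutes with complex conjugation. It therefore matches real structures on the two sides.
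\end{proof}

\begin{corollary}
If $M$ and $M'$ have the same massive content, then for large $k$ a finite sequence of vertex raisings takes $M$ to $q^kM'$. A multiplet is irreducible if and only if its massive content is irreducible.
\end{corollary}

\begin{proof}
The first claim is Proposition~\ref{pChain}. For the second, a submultiplet of smaller rank gives a proper invariant subspace of $W$. Conversely, an invariant subspace $W'$ carries the garden $F_h\cap W'$, and so gives a submultiplet.
\end{proof}

Following Ref.~\cite{D1}, we call the set of multiplets with a given massive content a \emph{family}.

\section{Superfields and Dimensional Enhancement}\label{sSF}

\subsection{Superfields}

For a finite-dimensional graded representation $X$ of $G\times R$, the multiplet $U\otimes X$ consists of the component operators of an unconstrained superfield. Morphisms between such multiplets are covariant superderivative operators. The following is the $d$-dimensional counterpart of the superfield conjecture of Ref.~\cite{D1}, whose worldline form was settled in Ref.~\cite{D3}.

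\begin{proposition}\label{pSF}
Every multiplet $M$, and hence every hanging garden, is realized both
\begin{enumerate}
\item by finitely many superfields subject to finitely many superderivative constraints, and
\item as the gauge-invariant content of finitely many unconstrained superfields, with a gauge symmetry whose parameters are finitely many unconstrained superfields.
\end{enumerate}
\end{proposition}

\begin{proof}
The algebra $U$ is Noetherian and $\hG$ is reductive. So there is an exact sequence $U\otimes X_2\to U\otimes X_1\to M\to0$, which is the first statement.

The dual $M^\vee$ is a multiplet, with each supercharge acting by its transpose. Present $M^\vee$ in the same way and dualize. This gives an exact sequence
\[
 0\to M\to(U\otimes X_1')^\vee\to(U\otimes X_2')^\vee .
\]
It remains to see that the last two terms are unconstrained superfields. Let $\int:U\to A$ extract the coefficient of the product of all $N$ supercharges. In the basis of ordered monomials $Q_I$, the pairing $\int Q_IQ_{I'}$ vanishes if $|I|+|I'|<N$. If $|I|+|I'|=N$, it is $\pm1$ for complementary $I,I'$ and zero otherwise. So the pairing is perfect, and $U^\vee$ is free over $U$ with generator $\int$.
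\end{proof}

\subsection{Local operators}

The operators of a multiplet can be read off from its garden by finite-dimensional linear algebra.

\begin{proposition}\label{pOps}
Let $X$ be an irreducible representation of $G\times R$. Let $X_j$ be its eigenspaces under $b$, let $-\lambda$ be the lowest eigenvalue, and suppose $\Delta-\lambda\in\Z$. Evaluation at $p_0$ gives an isomorphism
\begin{equation}
 \Hom_{G\times R}(X,M_\Delta)\cong
 \{\,\varphi\in\Hom_{K\times R}(X,W):\ \varphi(X_{-\lambda})\subset F_{\Delta-\lambda}\,\}.
\end{equation}
\end{proposition}

\begin{proof}
Forget the supercharges, and place $X$ in dimension $\Delta$. The left side is the space of morphisms $A\otimes X\to M$. By Theorem~\ref{tMain} for $S=0$, it is the space of $K\times R$-maps $\varphi$ with $\varphi(X_j)\subset F_{\Delta+j}$ for all $j$. For $j\geq-\lambda$, irreducibility gives
\[
 X_{j+1}=\sum_xE_x^+X_j\subset\sum_xJ_xX_j+X_{j-1}.
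\]
By induction, the condition for $j=-\lambda$ implies all the others.
\end{proof}

\subsection{Gauge-free multiplets}

For gauge-free multiplets the whole Lorentz group acts on the Clifford module. Theorem~\ref{tMain} then identifies the compatibility condition sought in Ref.~\cite{D2}. Let $X=\bigoplus X_\Delta$ be a finite-dimensional graded representation of $G\times R$ on which $-1\in G$ acts as $(-1)^{2\Delta}$. Let $X^{(h)}$ be its subspace of height $h$.

\begin{theorem}\label{tEnh}
Evaluation at $p_0$ is a bijection from the off-shell supersymmetry transformations on $A\otimes X$ to the $K\times R$-equivariant actions of $\Cl(S)$ on $X$ that satisfy
\begin{equation}\label{eEnh}
 S_0\,X^{(h)}\subset X^{(h)}\oplus X^{(h-2)}\oplus X^{(h-4)}\oplus\cdots\qquad\text{for all }h.
\end{equation}
Consequently, a $K\times R$-covariant worldline multiplet with component fields $X$ is the dimensional reduction of a $d$-dimensional multiplet with component fields $X$ if and only if~\eqref{eEnh} holds when its Hamiltonian is set to $1$. The enhancement is then unique.
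\end{theorem}

\begin{proof}
With the supercharges forgotten, the garden of $A\otimes X$ is $X$ with $F_h=\bigoplus_{k\geq0}X^{(h-2k)}$. So~\eqref{eEnh} is necessary.

Conversely, assume~\eqref{eEnh}. The supercharges $[J_x,Q]$ with $Q\in S_0$ span $S_1$, and $J_x$ changes heights on $X$ by $\pm1$. Hence $S_1F_h\subset F_{h+1}$, and the Clifford action is also $\sigma$-equivariant. Thus $(X,F)$ is a garden, and it comes from a multiplet $M$. By Theorem~\ref{tMain} for $S=0$, there is a unique equivariant isomorphism $M\cong A\otimes X$ that is the identity at $p_0$. This supplies the transformations. They are unique because an equivariant bundle map is determined by its value at $p_0$.

Dimensional reduction is restriction to the line $\C p_0$. By homogeneity, it determines and is determined by the value at $p_0$.
\end{proof}

Condition~\eqref{eEnh} is linear in the transformation rules and allows any number of derivatives. Closure of the $d$-dimensional algebra follows from it and need not be checked.

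\begin{remark}
The Lorentz action on $X$ is essential data. In four dimensions, the chiral superfields $\Phi_\alpha$ and $\Phi_{\dot\alpha}$ have isomorphic dimensional reductions, including the action of rotations, but they are not isomorphic. The filtration by engineering dimension thus does not determine a multiplet, whereas the filtration by height does.
\end{remark}

A comparison of the two filtrations decides whether a garden needs gauge fields. Let $D_\Delta\subset W$ be the image of $M_\Delta$, which Proposition~\ref{pOps} computes.

\begin{proposition}
Every multiplet satisfies
\begin{equation}
 \sum_\Delta\Delta\,\dim(D_\Delta/D_{\Delta-1})\ \geq\ \sum_hh\,\dim(F_h/F_{h-2}),
\end{equation}
with equality if and only if it is gauge-free.
\end{proposition}

\begin{proof}
Let $r$ be the rank, and let $e$ generate the free module $(\bigwedge^rM)^{\vee\vee}$. The group $G$ has no nontrivial characters, so the dimension of $e$ equals its height. Since $e$ restricts to a generator of $\bigwedge^rM_\ell$, this number is the right side.

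Choose homogeneous $m_1,\dots,m_r\in M$ whose values at $p_0$ form a basis adapted to $D$, with each $m_i$ of the corresponding dimension. Then $m_1\wedge\dots\wedge m_r=fe$ for a nonzero homogeneous polynomial $f$, whose degree is the difference of the two sides. If $f$ is constant, the $m_i$ form a frame on $V\setminus0$, and hence a basis of $M$. If $M$ is free, we may take the $m_i$ to be a homogeneous basis, and then $f$ is constant.
\end{proof}

\section{Worldline Multiplets and Adinkras}\label{sWL}

From now on $d\geq4$. Then $N/2$ is even, $L$ is connected, and $K$ is simply connected. Let $\Sigma_i$ be the spinor module of $\Cl(S_i)$, with chirality operator $\omega_i$ normalized by $\omega_i^2=1$. The spinor module of $\Cl(S)$ is $\Sigma=\Sigma_0\otimes\Sigma_1$, on which $Q\in S_1$ acts as $\omega_0\otimes Q$.

For $X\in\fk\oplus\fr$, let $\kappa(X)\in\Cl(S)$ be the usual quadratic element whose commutator with $S$ is the action of $X$. For $X\in\fl\oplus\fr$, it is a sum $\kappa_0(X)+\kappa_1(X)$ with $\kappa_i(X)\in\Cl(S_i)$. On the other hand $\kappa(J_x)\in S_0S_1$, because $J_x$ exchanges the two summands. On a massive multiplet, the \emph{superspin} operators $X-\kappa(X)$ represent $\fk\oplus\fr$ and commute with $\Cl(S)$.

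\subsection{The worldline equivalence}

\begin{definition}
A \emph{spinning worldline multiplet} is a finitely generated graded free $\C[H]$-module $\mathcal B$, with $H$ of degree two, carrying the following $\C[H]$-linear operators:
\begin{enumerate}
\item supercharges $Q\in S_1$ of degree one, with $QQ'+Q'Q=2\Gamma_{p_0}(Q,Q')H$;
\item an action of $\fl\oplus\fr$ of degree zero, under which the supercharges transform as $S_1$, and which makes $\Sigma_0\otimes\mathcal B$ a rational representation of $L\times R$;
\item operators $Y_x$ of degree one, which transform as $V_\perp$, commute with the supercharges, and satisfy
\[
 [Y_x,Y_y]=HX-H\kappa_1(X),\qquad X=[J_x,J_y]\in\fl .
\]
\end{enumerate}
Here $H\kappa_1(X)$ denotes the corresponding quadratic expression in the supercharges.
\end{definition}

The first item alone defines an off-shell multiplet of $(N/2)$-extended worldline supersymmetry in the sense of Refs.~\cite{D1,D2}.

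\begin{theorem}\label{tWL}
For $d\geq4$, the functor $M\mapsto\Hom_{\Cl(S_0)}(\Sigma_0,M_\ell)$ is an equivalence from off-shell multiplets with $N$ supercharges in $d$ dimensions to spinning worldline multiplets with $N/2$ supercharges.
\end{theorem}

\begin{proof}
Let $(W,F)$ be a garden. Since $\Cl(S_0)$ is a matrix algebra preserving $F$, we have $W=\Sigma_0\otimes B$, and $F$ comes from a filtration of $B$. The following operators commute with $\Cl(S_0)$ and so act on $B$:
\[
 \omega_0Q\quad(Q\in S_1),\qquad X-\kappa_0(X)\quad(X\in\fl\oplus\fr),\qquad Y_x=J_x-\kappa(J_x).
\]
As $\kappa(J_x)\in S_0S_1$ takes $F_h$ into $F_{h+1}$, the condition $J_xF_h\subset F_{h+1}$ is equivalent to $Y_xF_h\subset F_{h+1}$. The direct sum of the steps of the filtration of $B$ is therefore a spinning worldline multiplet. By~\eqref{eRees}, it is the module in the statement.

Conversely, given $\mathcal B$, put $B=\mathcal B/(H-1)\mathcal B$ and filter it by the images of the graded pieces. Put $W=\Sigma_0\otimes B$, with $Q\in S_1$ acting as $\omega_0\otimes Q$, and let $\sigma$ be the parity of the degree. The operators $Y_x$, together with $X-\kappa_1(X)$ for $X\in\fl$, form a representation of $\fk$ that commutes with $\Cl(S)$ and $R$. Adding $\kappa$ gives an action of $\fk$ on $W$ that extends the action of $\fl$. It integrates to $K$, and $W$ becomes a garden. The two constructions are mutually inverse, so Theorem~\ref{tMain} completes the proof.
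\end{proof}

\subsection{Irreducible multiplets}

Passing to a finite cover if necessary, we assume that $R$ acts on $\Sigma$. Every massive multiplet then has the form
\begin{equation}
 W=\Sigma\otimes Z,\qquad \sigma=\omega_1\otimes\sigma_Z ,
\end{equation}
where the superspin $Z$ is a representation of $\hG_{p_0}$. It is irreducible exactly when $Z$ is. By the proof of Theorem~\ref{tWL}, the gardens on $W$ are the filtrations of
\[
 B=\Sigma_1\otimes Z=B^0\oplus B^1
\]
by $\fl\oplus\fr$-submodules of alternating parity, which $S_1$ and the $Y_x$ raise by at most one step.

\begin{definition}
An irreducible $W$ is \emph{multiplicity-free} if no irreducible $\fl\oplus\fr$-module occurs twice in $B^0$ or twice in $B^1$. Its \emph{Adinkra graph} $\cA(W)$ then has the irreducible summands of $B^0$ and $B^1$ as vertices. Two vertices are joined if some $Q\in S_1$ or some $Y_x$ has a nonzero matrix element between them. A \emph{height assignment} is an integer function on the vertices, even on $B^0$ and odd on $B^1$, that changes by $\pm1$ along every edge.
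\end{definition}

\begin{theorem}\label{tIrr}
Let $W$ be an irreducible massive multiplet.
\begin{enumerate}
\item Up to multiplication by powers of $q$, the isomorphism classes in the family of $W$ are the points of a projective algebraic set.
\item If $W$ is multiplicity-free, then $\cA(W)$ is connected, and the members of the family correspond bijectively to the height assignments on $\cA(W)$. They are finite in number, up to powers of $q$.
\item Otherwise the family contains a projective line of pairwise non-isomorphic multiplets.
\end{enumerate}
\end{theorem}

\begin{proof}
By Schur's lemma the automorphisms of $W$ are scalars. So distinct filtrations give non-isomorphic multiplets.

For the first claim, multiply by a power of $q$ so that the lowest nonzero $F_h$ has $h=0$ or $1$. If $F_h=F_{h+2}$, then $F_h\oplus F_{h+1}$ is an invariant subspace, and so equals $0$ or $W$. Hence these subspaces grow strictly from the first nonzero one until they fill $W$. This leaves finitely many possible sequences of dimensions. For each sequence, the conditions of Definition~\ref{dGarden} define a closed subset of a product of Grassmannians.

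For the second claim, give $B$ a Hermitian inner product in which the real supercharges and $\sigma$ are self-adjoint and the compact form of $\fk\oplus\fr$ acts unitarily on $Z$. Distinct vertices are orthogonal, and the span of $S_1$ and the $Y_x$ is closed under taking adjoints. So there is a nonzero matrix element from $v$ to $w$ if and only if there is one from $w$ to $v$. A connected component of the graph spans an invariant subspace, so the graph is connected.

Each step of a filtration is a sum of vertices. A filtration is thus specified by the first height $\hgt(v)$ at which each vertex $v$ appears. It is a garden precisely when $\hgt(w)\leq\hgt(v)+1$ for every ordered pair of adjacent vertices. Adjacent vertices have opposite parity, so this says $|\hgt(v)-\hgt(w)|=1$.

For the third claim, suppose that some irreducible module occurs twice in $B^0$. Its copies in $B^0$ form a projective space of positive dimension. Each copy $B'$ defines a garden, with steps $B',B^1,B^0$ at heights $0,1,2$ and zero below. A repetition in $B^1$ is treated in the same way.
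\end{proof}

\begin{remark}
Shifting all dimensions by one replaces $\sigma_Z$ by $-\sigma_Z$. If $Z$ is irreducible under $K\times R$, these are the only two choices of $\sigma_Z$, and they are inequivalent. Multiplets with this superspin, up to an overall shift of dimension, then correspond to height assignments up to an additive constant. All counts below are of complex multiplets, in this sense. A similar mechanism governs lattices in multiplicity-free $p$-adic representations~\cite{Ple}.
\end{remark}

\section{The Families of Irreducible Multiplets}\label{sFam}

\subsection{The case $d=4$}

Here $N=4\cN$. The automorphism $\sigma$ of $K=\Spin(3)$ is inner, so an irreducible $Z$ is the product of a representation of spin $s$ and an irreducible representation of $R$. We write $[a]$ for the path with vertices $0,1,\dots,a$, and name $R$ by its compact form.

\begin{theorem}\label{t4}
In four dimensions, the irreducible off-shell multiplets of superspin $s$ are the height assignments on the following graphs.
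\begin{enumerate}
\item For $R=U(\cN)$ and a representation of highest weight $\rho$, the graph is the box
\[
 [2s]\times[n_1]\times\dots\times[n_r],
\]
where $n_1,\dots,n_r$ are the lengths of the runs of equal entries of $\rho$.
\item For $R=U(1)^{\cN}$ and any fixed charge, the graph is $[2s]\times[1]^{\cN}$.
\item For $\cN=1$ and trivial $R$, the graph is the ladder $[2s]\times[1]$. There are exactly $2\cdot3^{2s}$ irreducible multiplets of superspin $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $P=\C^{\cN}$. We have $S_1=P\oplus P^*$, so $\Sigma_1=\bigwedge P$ up to a character, and $S_1$ acts by wedging and contraction. Let $m=-s,\dots,s$ label the weights of the spin $s$ factor. The $Y_x$ act only on this factor, and connect each $m$ to $m\pm1$. The helicity on $\bigwedge^kP$ is $m+k/2-\cN/4$.

In the second and third cases, the monomials of $\bigwedge P$ tensored with the weight vectors have pairwise distinct weights under $\fl\oplus\fr$. This gives the stated graphs. On the ladder, the first rung can be hung in two ways and each further rung in three.

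In the first case, we may twist by a determinant to make $\rho$ a partition. Write $P_\nu$ for the representation of highest weight $\nu$. By Pieri's rule, $\bigwedge P\otimes P_\rho$ is the sum, without repetition, of the $P_\nu$ obtained by adding one box to each of the top $k_i$ rows of the $i$th run, for $0\leq k_i\leq n_i$. The type $\nu$ determines $k=\sum k_i$, and the helicity then determines $m$. So $W$ is multiplicity-free, with the stated vertices. Wedging can only take $\nu$ to some $\nu'$ with one more box. We must show that each such map is nonzero.

Let $k=|\nu'|-|\rho|$. The multiplicity space of $P_{\nu'}$ in $P^{\otimes k}\otimes P_\rho$ is the skew Specht module of shape $\nu'/\rho$. It has Young's orthogonal basis $v_T$, where the standard tableau $T$ records the chain of shapes along which $P_{\nu'}$ is embedded~\cite{CST}. The copy in $\bigwedge^kP\otimes P_\rho$ is a nonzero antisymmetric vector $\sum c_Tv_T$. If two standard tableaux $T,T'$ differ by an adjacent transposition, Young's formula gives
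\[
 (1+a^{-1})\,c_T+\sqrt{1-a^{-2}}\;c_{T'}=0,
\]
where the axial distance $a$ satisfies $|a|\geq2$. Such moves connect all standard tableaux, so every $c_T$ is nonzero.

Take a tableau $T$ whose last box is $\nu'/\nu$. The corresponding copy of $P_{\nu'}$ lies in $P\otimes P_\nu$, for some copy of $P_\nu$ in $P^{\otimes(k-1)}\otimes P_\rho$, and it survives antisymmetrization. Hence the wedge map $P\otimes P_\nu\to P_{\nu'}$ is nonzero.
\end{proof}

\begin{remark}
For $s=0$, the second case is the $\cN$-cube. So the height assignments in the main sequence of Ref.~\cite{D1} also classify four-dimensional multiplets with $4\cN$ supercharges.

The smallest cases reproduce familiar multiplets. For $\cN=1$ and $s=0$ we obtain the chiral and antichiral multiplets. For $s=\frac12$ there are six. Four are the chiral superfields $\Phi_\alpha,\Phi_{\dot\alpha}$ and their conjugates. The two gardens with only two heights are the vector and tensor multiplets.
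\end{remark}

\subsection{Minimal multiplets}

The rank of a multiplet is $2^{N/2}\dim Z$. We call a multiplet \emph{minimal} if $\dim Z=1$. After a shift of dimension and of $R$-charge, its massive content is $\Sigma$, and $B=\Sigma_1$.

With full $R$-symmetry, $S_1$ is usually the isotropy representation $\fp$ of a symmetric pair $\tilde{\mathfrak g}=\fh\oplus\fp$ of equal rank, and $\fl\oplus\fr$ acts through $\fh$. Fix a dominant chamber of $\fh$. For each Weyl chamber $c$ of $\tilde{\mathfrak g}$ inside it, let $\delta_c$ be half the sum of the $c$-positive roots. Let $\delta_\fh$ be the same half-sum for $\fh$. A theorem of Parthasarathy~\cite{Par}, generalized in Ref.~\cite{GKRS}, states that the spinor module of $\fp$ is the sum of the irreducible $\fh$-modules with highest weights $\delta_c-\delta_\fh$, each occurring once.

\begin{theorem}\label{tMin}
In this situation, the minimal off-shell multiplets are the height assignments on the graph whose vertices are the chambers $c$, with two chambers joined when they share a wall.
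\end{theorem}

\begin{proof}
Since $Y_x=0$, Theorem~\ref{tIrr} leaves only the edges given by Clifford multiplication to be determined. Let $v_c\in\Sigma_1$ be the spinor annihilated by the $c$-positive root vectors of $\fp$. Its weight $\delta_c-\delta_\fh$ occurs only once in $\Sigma_1$, so $v_c$ lies in the summand labelled by $c$.

Suppose $c$ and $c'$ share the wall of a $c$-simple root $\beta$. Both lie in one chamber of $\fh$, so $\beta$ is a weight of $\fp$. The root vector of $-\beta$ takes $v_c$ to a nonzero multiple of $v_{c'}$. Thus $c$ and $c'$ are joined.

Conversely, suppose the summand $c'$ occurs in $\fp$ tensored with the summand $c$. Then $\delta_{c'}=\delta_c-\beta$ for some weight $\beta$ of $\fp$. Since $|\delta_{c'}|=|\delta_c|$, we get $\langle\delta_c,\beta^\vee\rangle=1$. So $\beta$ is $c$-simple, and $c'$ is the reflection of $c$ in its wall.
\end{proof}

Table~\ref{tab} lists the results. The symmetric spaces are read off from the standard spinor representations and $R$-symmetry groups~\cite{Str}. For complex and quaternionic Grassmannians, the chambers are the shuffles of two ordered lists. These are Young diagrams in a rectangle, adjacent when they differ by one box. For $SO(9)/SO(8)$, $SO(10)/SO(8)\times SO(2)$ and $F_4/\Spin(9)$ there are $2$, $10$ and $3$ chambers. The table omits $d=9$ and non-chiral $d=10$, where Theorem~\ref{tIrr} has to be applied directly.

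\begin{table}[ht]
\centering\small
\begin{tabular}{@{}lllll@{}}
\toprule
$d$ & $R$ & Symmetric space & Adinkra graph & Number\\
\midrule
4 & $U(\cN)$ & $\mathbb{CP}^{\cN}$ & $[\cN]$ & $2^{\cN}$\\
5 & $Sp(\cN)$ & $\mathbb{HP}^{\cN}$ & $[\cN]$ & $2^{\cN}$\\
6 & $Sp(\cN_+)\times Sp(\cN_-)$ & $\mathbb{HP}^{\cN_+}\times\mathbb{HP}^{\cN_-}$ & $[\cN_+]\times[\cN_-]$ & $4$ for $(2,0)$\\
7 & $Sp(\cN)$ & $\Gr_2(\mathbb H^{\cN+2})$ & diagrams in $2\times\cN$ & $4$ for $\cN=1$\\
8 & $U(\cN)$ & $\Gr_4(\C^{\cN+4})$ & diagrams in $4\times\cN$ & $16$ for $\cN=1$\\
10, $(1,0)$ & trivial & $S^8$ & $[1]$ & $2$\\
10, $(2,0)$ & $SO(2)$ & $\Gr_2(\mathbb R^{10})$ & square with two tails & $384$\\
11 & trivial & $\mathbb{OP}^2$ & $[2]$ & $4$\\
\bottomrule
\end{tabular}
\caption{The minimal off-shell multiplets. In the $(2,0)$ case of $d=10$, each tail has three edges, and the tails are attached at opposite corners of the square.}
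\label{tab}
\end{table}

\subsection{The case $d=11$}

Here $L=\Spin(9)$ and $\Sigma_1=\mathbf{44}\oplus\mathbf{128}\oplus\mathbf{84}$, with the $\mathbf{128}$ opposite in parity to the other two. The massless multiplet $\Sigma_0$ is that of supergravity. Theorem~\ref{tIrr} describes the irreducible multiplets for every superspin. The smallest ones are as follows.

\begin{corollary}
In eleven dimensions:
\begin{enumerate}
\item Up to a shift of dimension, there are exactly four off-shell multiplets of the minimal rank $2^{16}$. They hang the vertices $(\mathbf{44},\mathbf{128},\mathbf{84})$ at the heights
\[
 (0,1,0),\qquad(1,0,1),\qquad(0,1,2),\qquad(2,1,0).
\]
All four are real, and none is gauge-free.
\item Every multiplet for which $K$ acts trivially on $Z$ is a direct sum of shifted copies of these four.
\item The smallest rank of a multiplet having the supergravity multiplet as a source is $54\cdot2^{16}$. It is attained by a real irreducible multiplet.
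\end{enumerate}
\end{corollary}

\begin{proof}
The graph is connected and bipartite, so it is the path with the $\mathbf{128}$ in the middle. It has the four stated height assignments. The real Clifford algebra on $32$ generators is a real matrix algebra, so $\Sigma$, the action of $K$, and $\omega_1$ are real. The three vertices have different dimensions, so conjugation fixes each of them. Hence the four gardens are real.

A rotation generator has eigenvalues up to $N/8=4$ on $\Sigma$. If $M=A\otimes X$, then $X\cong\Sigma$ under $K$, so $b$ has the eigenvalues $\pm4$ on some $X_\Delta$. The heights would then span an interval of length at least $8$, whereas here they span at most $2$. This proves the first claim.

For the second, the two eigenspaces of $\sigma_Z$ contribute non-isomorphic vertices to each parity. The garden therefore splits, and we may assume $\sigma_Z=1$. It then consists of three flags in $Z$, one for each vertex. The conditions along the edge from $\mathbf{44}$ to $\mathbf{128}$ interleave two of these into a single flag. Any two flags admit a common adapted basis, and such a basis splits the garden into minimal ones.

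For the third, $\Sigma_0$ can be a source only if $\Sigma_1\otimes Z$ contains a singlet of $L$. So $Z$ must contain $\mathbf{44}$, $\mathbf{84}$ or $\mathbf{128}$. The irreducible representations of $\Spin(10)$ of dimension less than $54$ are $\mathbf1,\mathbf{10},\mathbf{16},\overline{\mathbf{16}},\mathbf{45}$, and none of them does. The traceless symmetric tensors $Z=\mathbf{54}=\mathbf{44}\oplus\mathbf9\oplus\mathbf1$ do. Choose the sign of $\sigma_Z$ so that the singlet lies in $B^0$. The real garden with $F_0=W^0$, $F_1=W^1$ and zero below then has $\Sigma_0$ as a source.
\end{proof}

\begin{remark}
The lower bound in the third claim is a superspin count of the kind used in Refs.~\cite{SR,RT}. Theorem~\ref{tMain} supplies a local multiplet that attains it, and Proposition~\ref{pRaise} supplies field equations that reduce this multiplet to the supergravity states. We do not assert that those equations follow from a Lagrangian. The worldline multiplet with field content $(44,128,84)$ has been associated with sixteen of the supersymmetries of supergravity~\cite{KT}. Through Theorem~\ref{tWL}, it encodes a different object, on which all thirty-two close off-shell.
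\end{remark}

\section{Conclusions}\label{sC}

Theorem~\ref{tMain} reduces the linear, covariant, off-shell representation theory of supersymmetry in every dimension $d\geq3$ to finite-dimensional linear algebra. Together with the cases $d=1,2$ of Ref.~\cite{D2}, it establishes the correspondence with filtered Clifford modules conjectured there. Theorem~\ref{tWL} confirms the proposition of Ref.~\cite{D1} that the worldline encodes higher dimensions, with two amendments: the Hamiltonian is the d'Alembertian, and the height is the twist. With these amendments, height assignments and vertex raising carry over, and they yield the complete lists of Section~\ref{sFam}.

For reducible multiplets, no comparable list can be expected in general. Take $d=4$, $\cN=1$ and superspin $2$, so that the ladder has five even vertices $W_1,\dots,W_5\subset W^0$. A vector space $X$ with five subspaces $X_i$ defines a garden on $W\otimes X$, with
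\[
 F_0=\bigoplus_iW_i\otimes X_i,\qquad F_1=W^1\otimes X,\qquad F_2=W^0\otimes X .
\]
By Schur's lemma, morphisms of these gardens are exactly the linear maps that respect the five subspaces. The classification of quintuples of subspaces is a standard wild problem, and it is thus contained in the classification of these multiplets. An equivalence of categories such as Theorem~\ref{tMain} is therefore the natural form for the general answer.

\end{document}
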